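\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ser}{\langle\!\langle v\rangle\!\rangle}
\renewcommand{\geq}{\geqslant}
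\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Golod Products of Ideals of Small Projective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Golod property for products of ideals beyond dimension $3$. We prove that in a $4$-dimensional regular local ring $R$, the product $IJ$ defines a Golod ring whenever $R/I$ and $R/J$ have positive depth. This contains the recent theorem of Limbu and Vraciu that all products of proper ideals are Golod in dimension $3$. In a regular local ring $(R,\m)$ of any dimension, we show that if $\pd R/I\leq 3$, then $I\m$ is Golod, and so is $IJ$ for every proper ideal $J$ with $\pd R/J\leq 2$. The bound $3$ is sharp in each of these statements: we construct a non-Golod product in $4$ variables in which one factor is generated by two linear forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a regular local ring of dimension $d$, and let $S$ be the quotient of $R$ by an ideal contained in $\m^2$. The Poincar\'e series of $k$ over $S$ satisfies Serre's coefficient-wise bound
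$$P^S_k(t)\leq \frac{(1+t)^d}{1-\sum_{j\geq 1}\dim_k\Tor^R_j(S,k)\,t^{j+1}}.$$
When equality holds, both $S$ and its defining ideal are called Golod. By \cite{Golod}, this happens exactly when the Koszul complex of $S$ carries a trivial Massey operation. In particular all products of Koszul homology classes of positive degree must vanish, although this alone is not sufficient \cite{Katthan}.

Products of ideals are often Golod. Herzog and Steurich \cite{HS} proved this when $IJ=I\cap J$, and Herzog and Huneke \cite{HH} proved it for powers of homogeneous ideals in characteristic $0$. For $d=3$, Dao and De Stefani \cite{DDS} treated products of monomial ideals, and VandeBogert \cite[Theorem 3.7]{VdB} showed that $I\m$ is Golod for every proper ideal $I$. Limbu and Vraciu \cite[Theorem 6.3]{LV} have now shown that every product of two proper ideals is Golod when $d=3$. For $d=4$ this fails, by De Stefani's example $\m\cdot(x_1^2,\dots,x_4^2)$ \cite{DS}; many more examples, with both factors of grade at least $4$, are given in \cite[Proposition 4.9]{VdB}.

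In this paper we replace the hypothesis $d=3$ by bounds on the projective dimensions of the factors. Let $I$ and $J$ be proper ideals and assume that $\pd R/I\leq 3$. We prove that $IJ$ is Golod in each of the following cases, with no restriction on the characteristic:
\begin{enumerate}[(A)]
\item $\pd R/J\leq 3$ and $d\leq 4$, or more generally $\pd R/J\leq 3$ and $\pd R/IJ\leq 4$ (Theorem \ref{thm:four});
\item $\pd R/J\leq 2$ and $d$ is arbitrary (Theorem \ref{thm:threetwo});
\item $J=\m$ and $d$ is arbitrary (Theorem \ref{thm:max}).\footnote{The $4$-variable case of (C) is stated without proof in a comment in the source file of \cite{LV}.}
\end{enumerate}
For $d=3$, case (A) is the theorem of Limbu and Vraciu and case (C) is the theorem of VandeBogert; neither is used in our proofs. For $d=4$, case (A) shows that the product of the saturated ideals of any two nonempty closed subschemes of $\mathbb{P}^3$ is Golod. In (B) and (C) there is no bound on the codepth of $R/IJ$.

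We also show that the hypothesis on $I$ cannot be dropped, even when $J$ is as simple as a non-principal ideal can be. In $k[x_1,\dots,x_4]$ there is a non-Golod product $IJ$ with $J$ generated by two linear forms (Theorem \ref{thm:example}). This determines exactly which bounds on the projective dimensions of the factors force Golodness in $4$ variables. In more variables it leaves one case, $\pd R/I=\pd R/J=3$, which we do not settle.

Our main tool is a comparison between a Koszul cycle $z$ and a lift $\tilde z$ of $z$ to a DG-algebra resolution. Short resolutions force divided powers of $\tilde z-z$ to vanish, and expanding these powers yields relations in Koszul homology. This is analogous to the use of zero-divisor cup length in Farber's work on topological complexity \cite{Farber}. Higher Massey operations are handled with the standard formalism of twisting cochains.

Section \ref{sec:background} sets up this formalism and gives a criterion for a product to be Golod. Section \ref{sec:four} contains the proof of (A), and Section \ref{sec:any} the proofs of (B) and (C). The non-Golod product is constructed in Section \ref{sec:example}, which ends with the remaining question.

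\section{Golod Rings and Twisting Elements}\label{sec:background}

This section collects the facts on Koszul homology and Massey operations that we need. Throughout, $(R,\m,k)$ is a regular local ring and tensor products are over $R$. The results apply to homogeneous ideals in a polynomial ring by localizing at the irrelevant ideal.

\begin{notation}
Let $K=R\langle e_1,\dots,e_d\rangle$, with $\partial e_i=x_i$, be the Koszul complex on minimal generators of $\m$. For a complex $N$, set $\HH(N):=H(K\otimes N)$; for a module this is $\Tor^R(k,N)$. We write $\HH_+$ for the part of positive degree. An element $z\in K$ is a \emph{cycle modulo} an ideal $L$ if $\partial z\in LK$.
\end{notation}

Let $G$ be a free resolution of $R/L$, always with $G_0=R$. The map $K\otimes G\to K\otimes R/L$ is a surjective quasi-isomorphism. Hence every cycle $z$ modulo $L$ has a \emph{lift}, that is, a cycle $\tilde z=z+\xi$ of $K\otimes G$ with $\xi\in K\otimes G_{\geq 1}$. Moreover, for any module $N$, multiplication in $K$ induces an isomorphism
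\begin{equation}\label{eq:kunneth}
\HH(N)\otimes_k\HH(G)\xrightarrow{\ \cong\ }\HH(N\otimes G).
\end{equation}
Indeed, cycles representing a basis of $\HH(G)$ give a homotopy equivalence of DG $K$-modules from a sum of shifts of $K$ to $K\otimes G$.

\begin{remark}\label{rem:divided}
We use divided powers of elements of degree $2$; see \cite[Chapter 1]{GL}. They satisfy
$$(rx)^{(n)}=r^nx^{(n)},\qquad (x+y)^{(n)}=\sum_{i+j=n}x^{(i)}y^{(j)},\qquad \partial x^{(n)}=\partial(x)\,x^{(n-1)},$$
and $(uw)^{(n)}=0$ for $n\geq 2$ when $u$ and $w$ have degree $1$. They exist on Tate resolutions, and they extend from $G$ to $K\otimes G$.

A free resolution $G$ of $R/L$ of length at most $3$ is an associative, strictly graded-commutative DG-algebra by \cite[Proposition 1.3]{BE}. It has divided powers given by $g^{(n)}=0$ for $g\in G_2$ and $n\geq 2$. The only rule to check is $\partial(g)g=0$, which holds because $\partial(\partial(g)g)=-\partial(g)^2=0$ and $\partial_3$ is injective.
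\end{remark}

\begin{definition}
Let $L\subseteq\m^2$ and let $\{h_\lambda\}$ be a homogeneous basis of $\HH_+(R/L)$. A \emph{trivial Massey operation} assigns to each tuple of basis elements an element of $K\otimes R/L$, such that $\mu(h_\lambda)$ is a cycle representing $h_\lambda$ and
$$\partial\mu(h_{\lambda_1},\dots,h_{\lambda_p})=\sum_{j=1}^{p-1}\overline{\mu(h_{\lambda_1},\dots,h_{\lambda_j})}\,\mu(h_{\lambda_{j+1}},\dots,h_{\lambda_p}),$$
where $\overline a=(-1)^{|a|+1}a$. The ring $R/L$ is Golod if and only if such an operation exists; see \cite{Golod} and \cite[Section 5.2]{Avramov}.
\end{definition}

It is convenient to record such an operation as a generating series.

\begin{definition}
Let $\EE$ be a DG-algebra and $v=\{v_\lambda\}$ a set of graded variables. The variables are cycles, and they commute with $\EE$ in the graded sense, but not with each other. Let $\EE\ser$ be the DG-algebra whose homogeneous elements are the homogeneous formal sums $\sum_w c_ww$, where $w$ runs over the words in $v$ and $c_w\in\EE$.

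A \emph{twisting element} over $\EE$ is a series $\tau$ of degree $-1$, with no constant term, such that $\partial\tau=\tau^2$. For twisting elements $\tau$ and $\tau'$ we write $\tau\sim\tau'$ if
$$\partial g=\tau g-g\tau'$$
for some series $g$ of degree $0$ with constant term $1$. Multiplying such series shows that $\sim$ is transitive.
\end{definition}

\begin{obs}\label{obs:massey}
If $L\subseteq\m^2$ and there is a twisting element over $K\otimes R/L$ whose linear coefficients represent a spanning set of $\HH_+(R/L)$, then $R/L$ is Golod.
\end{obs}

\begin{proof}
After setting some variables equal to $0$, the spanning set is a basis $\{h_\lambda\}$, and $|v_\lambda|=-|h_\lambda|-1$. Define $\mu(h_{\lambda_1},\dots,h_{\lambda_p})$ to be the coefficient of $v_{\lambda_1}\cdots v_{\lambda_p}$ times $(-1)^{\sum_{i<j}|v_{\lambda_i}||v_{\lambda_j}|}$. The equation $\partial\tau=\tau^2$ says exactly that $\mu$ is a trivial Massey operation.
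\end{proof}

We will solve the above equations by induction on the length of words. A series has \emph{order at least $n$} if it involves only words of length at least $n$.

\begin{obs}\label{obs:obstruction}
Assume that $|v_\lambda|\leq -3$ for all $\lambda$.
\begin{enumerate}
\item Let $\tau$ have degree $-1$ and no constant term. If $\omega=\tau^2-\partial\tau$ has order at least $n$, then its coefficients of length $n$ are cycles of degree at least $3n-2$.
\item Let $\tau,\tau'$ be twisting elements and let $g$ have degree $0$. If $\omega=\tau g-g\tau'-\partial g$ has order at least $n$, then its coefficients of length $n$ are cycles of degree at least $3n-1$.
\end{enumerate}
If these cycles are boundaries, then the order of $\omega$ can be raised by adding terms of length $n$ to $\tau$ in (1), or to $g$ in (2). In particular, if $H_{\geq 4}(\EE)=0$, then any family of cycles of degree at least $2$ is the family of linear coefficients of a twisting element.
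\end{obs}

\begin{proof}
One has $\partial\omega=\tau\omega-\omega\tau$ in (1) and $\partial\omega=\tau\omega+\omega\tau'$ in (2). In both cases $\partial\omega$ has order at least $n+1$. The degree of $\omega$ is $-2$ and $-1$, respectively.
\end{proof}

\begin{setup}\label{setup}
Let $I$ and $J$ be nonzero proper ideals of $R$, and set
$$A:=R/I,\qquad B:=R/J,\qquad S:=R/IJ,\qquad X:=J/IJ.$$
Let $F$ and $G$ be the minimal free resolutions of $A$ and $B$. For $z\in\HH(S)$, write $z_A$ and $z_B$ for its images in $\HH(A)$ and $\HH(B)$, and let $P$ be the image of $\HH_+(S)$ in $\HH(A)$.

Let $\pi\colon X\to A$ be the natural map. Let $D:=A\oplus sX$ be the DG-algebra with $A$ in degree $0$, a copy $sX$ of the $A$-module $X$ in degree $1$, and $\partial(sx)=\pi(x)$.
\end{setup}

Note that $xx'=\pi(x)x'=x\pi(x')$ for $x,x'\in X$. Since $IJ\subseteq\m I\cap\m J$, we have $z_A=z_B=0$ for $z\in\HH_1(S)$, so $P$ lies in degrees at least $2$. There is an exact sequence
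\begin{equation}\label{eq:les}
\HH_{n+1}(A)\to\HH_{n+1}(D)\to\HH_n(X)\xrightarrow{\pi}\HH_n(A),
\end{equation}
in which the middle map takes the coefficient of $s$.

\begin{prop}\label{prop:criterion}
In Setup \ref{setup}, assume that $\HH_+(S)\to\HH(B)$ is zero. Let $\tau$ be a twisting element over $K\otimes A$ whose linear coefficients represent a basis of $P$. If $\tau\sim 0$ over $K\otimes D$, then $S$ is Golod.
\end{prop}

\begin{proof}
Choose $g$ over $K\otimes D$ with constant term $1$ and $\partial g=\tau g$. Let $\gamma_l$ be cycles representing a basis of $\HH_{\geq 2}(D)$, and adjoin new variables $v'_l$ of degree $-|\gamma_l|$. Replace $g$ by $g\,(1+\sum\gamma_lv'_l)$; the equation $\partial g=\tau g$ still holds. Write $g=g_0+sg_1$, with $g_0$ over $K\otimes A$ and $g_1$ over $K\otimes X$. Then
$$\partial g_0+\pi(g_1)=\tau g_0,\qquad \partial g_1=\tau g_1.$$
The series $\sigma:=g_0^{-1}g_1$ has coefficients in $K\otimes X\subseteq K\otimes S$, and it is a twisting element:
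$$\partial\sigma=-g_0^{-1}\big(\tau g_0-\pi(g_1)\big)\sigma+g_0^{-1}\tau g_1=\pi(\sigma)\sigma=\sigma^2.$$

The linear coefficients of $\sigma$ are those of $g_1$. The ones attached to the old variables map under $\pi$ to representatives of a basis of $P$. By \eqref{eq:les}, the ones attached to the new variables span the kernel of $\pi$ on $\HH_+(X)$. Together they span $\HH_+(X)$, which maps onto $\HH_+(S)$ by the assumption on $\HH(B)$. Now apply Observation \ref{obs:massey}.
\end{proof}

The classes $z_A$ and $z_B$ are linked through $\Tor^R_{\geq 2}(A,B)$, as follows.

\begin{notation}\label{not:C}
In Setup \ref{setup}, put $C:=A\otimes G$, so that $\HH(C)=\HH(A)\otimes_k\HH(B)$ by \eqref{eq:kunneth}. Let $\rho\colon C\to D$ be the identity in degree $0$ and the surjection $A\otimes G_1\to A\otimes J=X$ in degree $1$. The subcomplex $M:=Z_2(C)\oplus C_{\geq 3}$ is contained in $\ker\rho$, and the inclusion is a quasi-isomorphism. Thus we may define
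$$\II:=\ker\big(\HH(C)\to\HH(D)\big)=\operatorname{im}\big(\HH(M)\to\HH(C)\big).$$
If $\pd B\leq 3$, then $\rho$ is a map of DG-algebras and $M^2=0$, so $\II^2=0$.
\end{notation}

\begin{obs}\label{obs:MV}
For every $z\in\HH_+(S)$ one has $z_A\otimes 1-1\otimes z_B\in\II$.
\end{obs}

\begin{proof}
Represent the class by a cycle $z$ modulo $IJ$, and let $\tilde z=z+\xi$ be a lift to $K\otimes G$. The differential of $G$ sends the $G_1$-component of $\xi$ to $-\partial z\in IJK$. Hence $\rho(z-\tilde z)=0$.
\end{proof}

As a first application we obtain an extension of the theorem of Herzog and Steurich.

\begin{cor}\label{cor:tor}
If $\Tor_i^R(R/I,R/J)=0$ for all $i\geq 2$, then $IJ$ defines a Golod ring.
\end{cor}

\begin{proof}
Here $M$ is exact, so $\II=0$. Thus $z_A=z_B=0$ for all $z\in\HH_+(S)$, and Proposition \ref{prop:criterion} applies with $\tau=0$.
\end{proof}

\section{Products of Saturated Ideals Define Golod Rings in Dimension $4$}\label{sec:four}

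In this section we prove statement (A). We begin with a dichotomy that holds in any dimension, and which will dispose of products with classes of degree $1$.

\begin{prop}\label{prop:dichotomy}
In Setup \ref{setup}, assume that $\pd A\leq 3$ and $\pd B\leq 3$.
\begin{enumerate}
\item If $z\in\HH_2(S)$, then $z_A=0$ or $z_B=0$.
\item If $\pd A\leq 2$ or $\pd B\leq 2$, then one of the maps $\HH_+(S)\to\HH(A)$ and $\HH_+(S)\to\HH(B)$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Represent the class by $z\in K_2$. By Observation \ref{obs:MV}, there are a cycle $q\in K\otimes G$ representing $z_B$ and an element $m\in G_2$ with $z-q\equiv m$ modulo $I$. In $K\otimes C$ we obtain
$$0=m^{(2)}=z^{(2)}-zq+q^{(2)}.$$
The three terms are cycles, and their classes lie in the summands of $\HH(A)\otimes_k\HH(B)$ of bidegrees $(4,0)$, $(2,2)$ and $(0,4)$. Hence $z_A\otimes z_B=0$.

(2) Every homogeneous $z\in\HH_+(S)$ now has $z_A=0$ or $z_B=0$; in degrees at least $3$ this follows from the extra hypothesis. Suppose that $z_A\neq 0$ and $z'_B\neq 0$ for homogeneous classes $z$ and $z'$ of positive degree. Then $z_A\otimes 1$ and $1\otimes z'_B$ lie in $\II$ and have nonzero product, contradicting $\II^2=0$.
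\end{proof}

The main difficulty is the product of two classes of degree $2$. We control it through fourfold products in a resolution of $S$. Let $T$ be a Tate resolution of $S$ such that $T_1$ has a basis whose boundaries are of the form $ab$, with $a\in I$ and $b\in J$.

\begin{lemma}\label{lem:fourfold}
In Setup \ref{setup}, assume that $\pd A\leq 3$ and $\pd B\leq 3$. Then
$$T_1\cdot T_1\cdot T_1\cdot T_1\subseteq IJ\,T_4+\partial T_5.$$
\end{lemma}

\begin{proof}
We use the usual construction for resolving products of transverse ideals (compare \cite{VdB2}). Let $F'$ and $G'$ be complexes of free modules which equal the base ring in degree $0$. Let $F'*G'$ be the complex with the base ring in degree $0$ and with
$$(F'*G')_n=\bigoplus_{i+j=n+1,\ i,j\geq 1}F'_i\otimes G'_j\qquad(n\geq 1).$$
Its differential is that of $F'_{\geq1}\otimes G'_{\geq1}$, together with $f\otimes g\mapsto\partial(f)\partial(g)$ in degree $1$.

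Bigrade $Q=\mathbb{Z}[\alpha_1,\dots,\alpha_4,\beta_1,\dots,\beta_4]$ by the degrees in $\alpha$ and in $\beta$. Let $K(\alpha)$, $K(\beta)$ and $K(\alpha\beta)$ be the Koszul complexes on the $\alpha_i$, the $\beta_i$ and the $\alpha_i\beta_i$. Since the two sets of variables are disjoint, $K(\alpha)*K(\beta)$ resolves $Q/(\alpha)(\beta)$. So there is a bigraded chain map $K(\alpha\beta)\to K(\alpha)*K(\beta)$ which is the identity in degree $0$. The generator $e$ of $K(\alpha\beta)_4$ has bidegree $(4,4)$. The component of its image in $K(\alpha)_i\otimes K(\beta)_j$ therefore has coefficients of bidegree $(4-i,4-j)$. These lie in $(\alpha)(\beta)$ unless $i=4$ or $j=4$.

Now let $t_1,\dots,t_4$ be basis elements of $T_1$, with $\partial t_i=a_ib_i$. Specializing $\alpha_i\mapsto a_i$ and $\beta_i\mapsto b_i$, and using comparison maps, we obtain a chain map
$$\chi\colon K(ab)\to K(a)*K(b)\to F*G\to T$$
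which is the identity in degree $0$. The last arrow exists because $F*G$ is a complex of free modules with $H_0=S$. As $F_4=G_4=0$, we have $\chi(e)\in IJ\,T_4$. Since $T$ is a resolution, $\chi$ is homotopic to the DG-algebra map $K(ab)\to T$ determined by the $t_i$. If $h$ is a homotopy, then
$$t_1t_2t_3t_4=\chi(e)+h(\partial e)+\partial h(e).$$
This proves the lemma, because $\partial e\in IJ\,K(ab)$.
\end{proof}

\begin{prop}\label{prop:squares}
In Setup \ref{setup}, assume that $\dim R=4$, $\pd A\leq 3$ and $\pd B\leq 3$. Then $\HH_2(S)\cdot\HH_2(S)=0$.
\end{prop}

\begin{proof}
Since $zz'=(z+z')^{(2)}-z^{(2)}-z'^{(2)}$, it is enough to show that $z^{(2)}\in IJK_4$ for every cycle $z\in K_2$ modulo $IJ$. Suppose that this fails for some $z$. As $K_5=0$, the class of $z^{(2)}$ in $\HH_4(S)$ is then nonzero.

Choose a lift $\tilde z=z+\xi_1+\xi_2$ to $K\otimes T$, with $\xi_i\in K_{2-i}\otimes T_i$. All divided powers of $\tilde z$ are cycles. Let $T\to F^S$ be a comparison map to the minimal free resolution of $S$. The isomorphisms $\HH_4(S)\cong\HH_4(T)\cong k\otimes F^S_4$ take the class of $z^{(2)}$ to the class of $\tilde z^{(2)}$, and then to the image of $\xi_2^{(2)}$. So there is a linear form $\lambda\colon T_4\to F^S_4\to R$ with $\lambda(\xi_2^{(2)})=1$. Since $F^S_5=0$, we have $\lambda\partial=0$. Thus $\lambda$ extends to a $K$-linear chain map $K\otimes T\to K$ of degree $-4$, which vanishes on $K\otimes T_i$ for $i\neq 4$.

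Apply $\lambda$ to $(\xi_1+\xi_2)^{(4)}=(\tilde z-z)^{(4)}$. Since $z^{(3)}=z^{(4)}=0$ and $\lambda(\tilde z^{(2)})=1$, we find
\begin{equation}\label{eq:quartic}
\lambda(\xi_1^{(4)})=\lambda(\tilde z^{(4)})-z\,\lambda(\tilde z^{(3)})+z^{(2)}.
\end{equation}
Write $\xi_1=\sum_{i=1}^4 e_it_i$ with $t_i\in T_1$. Then $\xi_1^{(4)}=\prod_i e_it_i$, so the left side of \eqref{eq:quartic} lies in $IJK_4$ by Lemma \ref{lem:fourfold}. The element $\lambda(\tilde z^{(4)})$ is a cycle of $K_4$, so it is $0$. The element $\lambda(\tilde z^{(3)})$ is a cycle of $K_2$, so it equals $\partial y$ for some $y\in K_3$. Since $zy\in K_5=0$, we get $z\,\partial y=-\partial(z)\,y\in IJK_4$. Hence \eqref{eq:quartic} gives $z^{(2)}\in IJK_4$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:four}
Let $R$ be a regular local ring and let $I$ and $J$ be proper ideals with
$$\pd R/I\leq 3,\qquad \pd R/J\leq 3,\qquad \pd R/IJ\leq 4.$$
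Then $IJ$ defines a Golod ring. In particular, this holds if $\dim R=4$ and both $R/I$ and $R/J$ have positive depth, and it holds for all proper ideals if $\dim R\leq 3$.
\end{theorem}

\begin{proof}
If $x\in\m\setminus\m^2$ is regular on $S$, then $S$ is Golod if and only if $S/xS$ is Golod \cite[Proposition 5.2.4]{Avramov}. When $\dim R>4$, the modules $A$, $B$ and $S$ have positive depth. We may then choose such an $x$ regular on all three, and passing to $R/(x)$ preserves their projective dimensions. When $\dim R<4$ we may pass to $R[[x]]$. So assume that $\dim R=4$.

Choose minimal generators $a_ib_i$ of $IJ$, with $a_i\in I$ and $b_i\in J$, and choose $u_i,w_i\in K_1$ with $\partial u_i=a_i$ and $\partial w_i=b_i$. Since $\partial(u_iw_i)=a_iw_i-b_iu_i$, the cycles $a_iw_i$ and $b_iu_i$ represent the same class $h_i$. These classes form a basis of $\HH_1(S)$.

We claim that $\HH_+(S)^2=0$. By Proposition \ref{prop:dichotomy}, a class of degree $1$ or $2$ has a representative in $JK$ or in $IK$. This representative is annihilated in $K\otimes S$ by $a_iw_i$ or by $b_iu_i$, respectively. If $z\in K_3$ is a cycle modulo $IJ$, then $u_iz$ is a cycle modulo $I$. As $\HH_4(A)=0$, it lies in $IK_4$, so $b_iu_iz\in IJK_4$. Proposition \ref{prop:squares} covers the only remaining products.

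It remains to build a twisting element over $K\otimes S$. For the classes $h_i$ we use the construction of \cite[Lemma 4.1]{VdB}. Set
$$g=1+\sum u_iw_iv_i,\qquad\alpha=\sum a_iw_iv_i,\qquad\beta=\sum b_iu_iv_i,\qquad\tau=\alpha g^{-1}.$$
Then $\partial\tau=\alpha g^{-1}(\alpha-\beta)g^{-1}=\tau^2$, because $IJ=0$ in $S$. Add to $\tau$ linear terms in new variables, representing a basis of $\HH_{\geq 2}(S)$. By the claim, we can add terms of length $2$, each involving a new variable, so that $\tau^2-\partial\tau$ has order at least $3$. Every word occurring in $\tau^2-\partial\tau$ involves a new variable, so its coefficient has degree at least $2+2+3-2=5$. Thus $\tau^2=\partial\tau$, and Observation \ref{obs:massey} applies.
\end{proof}

\section{Golod Products in Arbitrary Dimension}\label{sec:any}

In this section we prove statements (B) and (C). The Koszul homology of $S$ may now be nonzero in large degrees, so Massey operations of all lengths have to be considered. The next result reduces them to binary products.

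\begin{prop}\label{prop:binary}
In Setup \ref{setup}, assume that $\pd A\leq 3$, that $\pd B\leq 3$, and that $\HH_+(S)\to\HH(B)$ is zero. Choose homogeneous cycles $z_1,\dots,z_r\in JK$ modulo $IJ$ whose images form a basis of $P$. If $z_iz_j$ is a boundary in $K\otimes S$ whenever $|z_i|+|z_j|<\pd A+\pd B$, then $S$ is Golod.
\end{prop}

\begin{proof}
By Observation \ref{obs:obstruction} there is a twisting element $\tau$ over $K\otimes A$ with linear part $\sum z_iv_i$. We use Notation \ref{not:C}. A series $\tau'$ of degree $-1$ without constant term, whose coefficients are cycles of $K\otimes M$, is a twisting element with $\rho(\tau')=0$. By Proposition \ref{prop:criterion}, it is enough to find such a $\tau'$ with $\tau\sim\tau'$ over $K\otimes C$.

Start with $g=1$ and $\tau'=0$, and suppose that $\omega=\tau g-g\tau'-\partial g$ has order at least $n$. We show that the classes of its coefficients of length $n$ lie in $\II$. The order of $\omega$ can then be raised by adding terms of length $n$ to $g$ and $\tau'$, and the result follows by induction.

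For $n=1$ this is Observation \ref{obs:MV}. The homology $\HH(C)$ vanishes in degrees above $\pd A+\pd B\leq 6$. This settles the case $n\geq 3$, where the coefficients have degree at least $8$. For $n=2$, the coefficient of $v_iv_j$ has degree $N+1$, where $N=|z_i|+|z_j|\geq 4$, so we may assume that $N<\pd A+\pd B$. Writing $\rho(g)=g_0+sg_1$, we have
$$\rho(\omega)=\big(\tau g_0-\partial g_0-\pi(g_1)\big)+s\big(\partial g_1-\tau g_1\big).$$
The linear part of this series is zero. So the coefficient $y_j$ of $v_j$ in $g_1$ is a cycle, and $\pi(y_j)$ is homologous to $z_j$ in $K\otimes A$. Under the maps
$$\HH_{N+1}(D)\to\HH_N(X)\to\HH_N(S),$$
the coefficient of $v_iv_j$ in $\rho(\omega)$ is therefore sent to
$$\pm[z_iy_j]=\pm[z_i\pi(y_j)]=\pm[z_iz_j]=0.$$
Both maps are injective, since $\HH_{N+1}(A)=\HH_{N+1}(B)=0$. Hence the coefficient of $v_iv_j$ in $\omega$ has its class in $\II$.
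\end{proof}

The hypotheses of Proposition \ref{prop:binary} are not symmetric in $A$ and $B$, so we need a separate argument for each position of the shorter resolution.

\begin{lemma}\label{lem:shortA}
In Setup \ref{setup}, assume that $\pd A\leq 2$. If $z\in K_2$ is a cycle modulo $IJ$ with $z_A\neq 0$, then $z^{(2)}$ is a boundary in $K\otimes S$.
\end{lemma}

\begin{proof}
Let $\tilde z$ be a lift of $z$ to $K\otimes F$. Then $(\tilde z-z)^{(3)}\in K\otimes F_{\geq 3}=0$, so
$$\tilde z^{(3)}-z\,\tilde z^{(2)}+z^{(2)}\tilde z-z^{(3)}=0.$$
Pass to $\HH(S\otimes F)=\HH(S)\otimes_k\HH(A)$. The component of bidegree $(4,2)$ reads $[z^{(2)}]\otimes z_A=0$.
\end{proof}

\begin{lemma}\label{lem:shortB}
In Setup \ref{setup}, assume that $\pd A\leq 3$ and $\pd B=2$. If $z,z'\in JK_2$ are cycles modulo $IJ$, then $zz'$ is a boundary in $K\otimes S$.
\end{lemma}

\begin{proof}
Let $g_0,\dots,g_n$ and $g'_1,\dots,g'_n$ be bases of $G_1$ and $G_2$, with $\partial g_i=b_i$ and $\partial g'_l=\sum_i\varphi_{il}g_i$. By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}, the $b_i$ are a common multiple of the signed maximal minors of $\varphi$. Choose $\Phi_{il}\in K_1$ with $\partial\Phi_{il}=\varphi_{il}$. For $i\geq 1$, the expression for $b_i$ is linear in row $0$ of $\varphi$. Let $\nu_i\in K_1$ be the result of replacing that row by row $0$ of $\Phi$, and put $\nu_0=0$. The determinantal identity $\sum_i\varphi_{il}b_i=0$ is also linear in row $0$, and so
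\begin{equation}\label{eq:HB}
\partial\nu_i=b_i\quad(i\geq 1),\qquad \Phi_{0l}\,b_0+\sum_i\varphi_{il}\nu_i=0.
\end{equation}
By \eqref{eq:HB}, the elements $q_l:=g'_l-\sum_i\Phi_{il}(g_i-\nu_i)$ are cycles of $K\otimes G$. They represent a basis of $\HH_2(G)\cong k\otimes G_2$. Also by \eqref{eq:HB}, the $K$-linear map
$$\psi\colon K\otimes G\to K\otimes B,\qquad \psi(1)=1,\quad\psi(g_i)=\nu_i,\quad\psi(g'_l)=0,$$
is a chain map, and $\psi(q_l)=0$. Tensoring with $I$ gives a chain map
$$\psi_I\colon IK\otimes G\to K\otimes I/IJ.$$
Since $\HH_{\geq 3}(I)=0=\HH_{\geq 3}(G)$, formula \eqref{eq:kunneth} gives $\HH_4(I\otimes G)=\HH_2(I)\otimes_k\HH_2(G)$. Therefore $\psi_I$ takes every cycle of degree $4$ to a boundary.

We now produce such a cycle. Write $\partial=\partial_K+\partial_G$ on $K\otimes G$, and choose $Y\in K_2\otimes G_1$ with $\partial_GY=z$. Then $\partial_G\partial_KY=-\partial z$ lies in $IJK_1=\partial_G(IK_1\otimes G_1)$. By exactness of $G$, there is $y\in K_1\otimes G_2$ with $\partial_KY+\partial_Gy\in IK_1\otimes G_1$. For $\gamma=Y+y$ we get
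$$\partial\gamma=z-\xi,\qquad\xi\in(IK_1\otimes G_1)\oplus G_2.$$
Choose $\gamma'$ and $\xi'$ for $z'$ in the same way. As $\HH_4(A)=0$, we may write $zz'=\theta+\partial\eta$ with $\theta\in IK_4$ and $\eta\in K_5$. Set
$$c:=\partial(z\gamma'+\gamma\xi'-\eta)=\theta-\xi\xi'+\partial(z)\gamma'-\gamma\,\partial(z').$$
Here $\xi\xi'\in IK\otimes G_2$, and the last two terms lie in $IJK\otimes G$. So $c$ is a cycle of degree $4$ in $IK\otimes G$, with $\psi_I(c)=\theta$. It follows that $\theta$, and hence $zz'$, is a boundary in $K\otimes S$.
\end{proof}

\begin{theorem}\label{thm:threetwo}
Let $R$ be a regular local ring of any dimension, and let $I$ and $J$ be proper ideals with $\pd R/I\leq 3$ and $\pd R/J\leq 2$. Then $IJ$ defines a Golod ring.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dichotomy}, after exchanging $I$ and $J$ if necessary, the map $\HH_+(S)\to\HH(B)$ is zero. Since $\pd A+\pd B\leq 5$, Proposition \ref{prop:binary} only requires us to consider products $z_iz_j$ with $|z_i|=|z_j|=2$, and only when $(\pd A,\pd B)$ is $(3,2)$ or $(2,3)$. In the first case use Lemma \ref{lem:shortB}. In the second case use Lemma \ref{lem:shortA}, together with the identities $z_i^2=2z_i^{(2)}$ and, for $i\neq j$, $z_iz_j=(z_i+z_j)^{(2)}-z_i^{(2)}-z_j^{(2)}$.
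\end{proof}

The maximal ideal has large projective dimension, so products with $\m$ need a different argument. We use instead the symmetry of $K$ given by translating its exterior variables.

\begin{theorem}\label{thm:max}
Let $(R,\m)$ be a regular local ring of any dimension, and let $I$ be a proper ideal with $\pd R/I\leq 3$. Then $I\m$ defines a Golod ring.
\end{theorem}

\begin{proof}
Use Setup \ref{setup} with $J=\m$. A cycle of positive degree modulo $I\m\subseteq\m^2$ lies in $\m K$, so $\HH_+(S)\to\HH(B)$ is zero. By Observation \ref{obs:obstruction} there is a twisting element $\tau$ over $K\otimes A$ whose linear part $\sum z_iv_i$ represents a basis of $P$. Each $z_i$ has degree $2$ or $3$.

For $0\leq j\leq d$, let $\rho_j\colon K\otimes A\to K\otimes D$ be the map of DG $A$-algebras with
$$\rho_j(e_i)=e_i\quad(i\leq j),\qquad\rho_j(e_i)=sx_i\quad(i>j).$$
The map $\rho_0$ vanishes in degrees at least $2$, so $\rho_0(\tau)=0$. The map $\rho_d$ is the inclusion. By Proposition \ref{prop:criterion}, it is enough to show that $\rho_{j-1}(\tau)\sim 0$ implies $\rho_j(\tau)\sim 0$.

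Let $\EE=(K\otimes A)\langle\epsilon\rangle$, where $\epsilon$ is an exterior variable of degree $1$ with $\partial\epsilon=0$. Then $H_{\geq 5}(\EE)=0$. The substitution $e_j\mapsto e_j+\epsilon$ is the DG-algebra map $1+\epsilon\iota\colon K\otimes A\to\EE$, where $\iota$ is the contraction $\partial/\partial e_j$. Let $\tau'$ be the image of $\tau$ under this map.

The operator $\iota$ anticommutes with the differential, and acts compatibly on $\HH(S)$ and $\HH(A)$. Hence it preserves $P$. So $\iota(z_i)$ is homologous to $\sum_l r_{il}z_l$, where $r_{il}\in R$ is zero unless $|z_i|=3$ and $|z_l|=2$. Let $\phi$ be the DG-algebra endomorphism of $\EE\ser$ that fixes $\EE$ and is given by the substitution
$$v_l\mapsto v_l+\epsilon\sum_ir_{il}v_i.$$
The linear coefficients of $\tau'$ and $\phi(\tau)$ are homologous. All further obstructions in Observation \ref{obs:obstruction}(2) have degree at least $5$, so $\tau'\sim\phi(\tau)$.

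Extend $\rho_{j-1}$ to $\EE$ by sending $\epsilon$ to the cycle $e_j-sx_j$. This takes $\tau'$ to $\rho_j(\tau)$. It takes $\phi(\tau)$ to $\phi'(\rho_{j-1}(\tau))$, where $\phi'$ is the same substitution with $e_j-sx_j$ in place of $\epsilon$. Therefore
$$\rho_j(\tau)\sim\phi'(\rho_{j-1}(\tau))\sim\phi'(0)=0,$$
as required.
\end{proof}

\section{On Non-Golod Products with a Linear Factor}\label{sec:example}

De Stefani's example shows that the bound on $\pd R/I$ in Theorem \ref{thm:max} is sharp. In this section we show the same for Theorems \ref{thm:four} and \ref{thm:threetwo}. We first find a nonzero product in a tensor product of two modules, and then transfer it to a quotient of the polynomial ring.

\begin{setup}\label{set:example}
Let $k$ be any field and let $R=k[x_1,\dots,x_4]$. Set $f_1=x_1+x_3$, $f_2=x_2+x_4$ and $J=(f_1,f_2)$. Let $U$ and $U'$ be graded free modules with bases $a_1,a_2,y_1,y_2$ and $a'_1,a'_2,y_3,y_4$ in degree $0$. Define submodules
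\begin{align*}
E&=\langle\, x_ja_i-f_iy_j\mid i=1,2,\ j=1,2\,\rangle\subseteq U,\\
E'&=\langle\, x_ja'_i-f_iy_j\mid i=1,2,\ j=3,4\,\rangle\subseteq U'.
\end{align*}
Put $L=U/JE$, $L'=U'/JE'$, $\delta=f_2a_1-f_1a_2$ and $\delta'=f_2a'_1-f_1a'_2$. Subscripts on these modules denote graded components.
\end{setup}

Since $x_j\delta=f_2(x_ja_1-f_1y_j)-f_1(x_ja_2-f_2y_j)$ for $j=1,2$, and likewise for $\delta'$, we have
\begin{equation}\label{eq:cycles}
(x_1,x_2)\,\delta\subseteq JE,\qquad(x_3,x_4)\,\delta'\subseteq JE'.
\end{equation}

\begin{lemma}\label{lem:modules}
In Setup \ref{set:example}, the following hold.
\begin{enumerate}
\item The element $\delta\otimes\delta'$ is nonzero in $L\otimes L'$.
\item The associated primes of $L$ and of $L'$ have height at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The four generators of $E$ are linearly independent over $k$ modulo $JU$, so $E_1\cap JU=0$. Also, since $f_1,f_2$ is a regular sequence, any $\xi_1,\xi_2\in U_1$ with $f_1\xi_1+f_2\xi_2\in JE$ satisfy
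\begin{equation}\label{eq:koszul}
\xi_1-f_2u\in E_1\quad\text{and}\quad\xi_2+f_1u\in E_1\quad\text{for some }u\in U_0.
\end{equation}
Suppose that $\delta\otimes\delta'=0$. Then in $L\otimes U'$ we can write
$$\delta\otimes\delta'=\sum_{i,j}\xi_{ij}\otimes(x_ja'_i-f_iy_j),\qquad\xi_{ij}\in(JU)_1.$$
The coefficient of $y_j$ gives $f_1\xi_{1j}+f_2\xi_{2j}\in JE$. By \eqref{eq:koszul} and $E_1\cap JU=0$, we get $\xi_{1j}=f_2u_j$ with $u_j\in U_0$. The coefficient of $a'_1$ now gives $f_2(\delta-x_3u_3-x_4u_4)\in JE$. Apply \eqref{eq:koszul} with $\xi_1=0$. This forces $u=0$, so $\delta\in E_1+(x_3,x_4)U$. Setting $x_3=x_4=0$, we find
$$x_2a_1-x_1a_2=\sum_{i,j=1}^2c_{ij}(x_ja_i-x_iy_j),\qquad c_{ij}\in k.$$
The coefficients of $y_1$ and $y_2$ show that all $c_{ij}$ vanish, which is absurd.

(2) A tuple $(c_{ij})$ is a relation on the generators of $E$ exactly when $\sum_jc_{ij}x_j=0$ for each $i$ and $\sum_ic_{ij}f_i=0$ for each $j$. These are the multiples of the matrix $(f_2,-f_1)^{t}(x_2,-x_1)$, whose entries lie in $J$. Hence $\pd U/E=2$ and $E/JE\cong(R/J)^4$, so $\pd L\leq 2$. The claim for $L$ follows from the Auslander--Buchsbaum formula, and the case of $L'$ is symmetric.
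\end{proof}

\begin{theorem}\label{thm:example}
Let $k$ be a field and let $J\subset k[x_1,\dots,x_4]$ be generated by two independent linear forms. There is a proper homogeneous ideal $I$ such that two Koszul homology classes of degree $2$ of $R/IJ$ have nonzero product. In particular, $IJ$ does not define a Golod ring.
\end{theorem}

\begin{proof}
After a change of coordinates we are in Setup \ref{set:example}. A \emph{point} will mean a homogeneous prime of height $3$.

\textbf{Step 1: choice of points.} By Lemma \ref{lem:modules}(2), the support of a nonzero element of $L_2$ contains infinitely many points. At each such point $\q$, the element is nonzero in $L_\q/\q^rL_\q$ for large $r$, by Krull's intersection theorem. The same holds for $L'$. Since $L_2$ and $L'_2$ are finite dimensional, there are pairwise disjoint finite sets of points $Z_1,\dots,Z_4,Z'_1,\dots,Z'_4$ and an integer $r$ such that
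\begin{equation}\label{eq:inj}
L_2\to\bigoplus_{\q\in Z_j}L_\q/\q^rL_\q\qquad\text{and}\qquad L'_2\to\bigoplus_{\q\in Z'_j}L'_\q/\q^rL'_\q
\end{equation}
are injective for each $j$. Put $Z=\bigcup Z_j$ and $Z'=\bigcup Z'_j$.

\textbf{Step 2: choice of forms.} There are forms $h_1,\dots,h_4,h'_1,\dots,h'_4$ of a common degree $n\geq 3$ such that:
\begin{enumerate}[(a)]
\item $h_l\in\q^r$ for $\q\in Z\cup Z'_l$, and $h_l\notin\q$ for $\q\in Z'\setminus Z'_l$;
\item $h'_l\in\q^r$ for $\q\in Z'\cup Z_l$, and $h'_l\notin\q$ for $\q\in Z\setminus Z_l$;
\item $(h_i,h_j,h'_l,h'_m)$ has height $4$ whenever $i\neq j$ and $l\neq m$.
\end{enumerate}
Indeed, by prime avoidance we can choose pairwise coprime forms $h_l$ satisfying (a). We then choose the $h'_l$ in turn to satisfy (b), and to avoid the minimal primes of all $(h_i,h_j)$ and of all $(h_i,h_j,h'_m)$ with $i\neq j$ and $m<l$. This is possible because these primes have height at most $3$ and none of them lies in $Z'\cup Z_l$: only one of the $h_i$ vanishes at any point of $Z'$, and $h'_m$ vanishes at no point of $Z_l$. Finally, we replace the forms by powers to make their degrees equal.

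Set $g_i=\prod_{l\neq i}h_l$ and $\mfg=(g_1,\dots,g_4)$, and let $\phi\colon U\to\mfg$ send the basis of $U$ to $g_1,\dots,g_4$. Define $g'_i$, $\mfg'$ and $\phi'\colon U'\to\mfg'$ in the same way. As the $h_l$ are pairwise coprime, the relations on the $g_i$ are the tuples $(c_1h_1,\dots,c_4h_4)$ with $\sum c_i=0$. Thus $\ker\phi\subseteq(h_1,\dots,h_4)U$ and $\pd R/\mfg=2$, and similarly for $\mfg'$.

By (c), the ideal $\mfg+\mfg'$ has height $4$. The tensor product of the minimal resolutions of $R/\mfg$ and $R/\mfg'$ has length $4$ and homology of finite length, so it is acyclic by the acyclicity lemma \cite[Lemme 1.8]{PS}. Therefore $\mfg\cap\mfg'=\mfg\mfg'\cong\mfg\otimes\mfg'$. As $n\geq 3$, it follows that
\begin{equation}\label{eq:bij}
\phi\otimes\phi'\colon(U\otimes U')_2\to(\mfg\cap\mfg')_{6n+2}\quad\text{is bijective.}
\end{equation}

\textbf{Step 3: the product.} Let $I=\phi(E)+\phi'(E')$. By \eqref{eq:cycles}, the elements $\phi(\delta)e_1e_2$ and $\phi'(\delta')e_3e_4$ are cycles modulo $IJ$. Their product is nonzero in homology provided that $\phi(\delta)\phi'(\delta')\notin IJ$. Suppose instead that
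$$\phi(\delta)\phi'(\delta')=\phi(\eta)+\phi'(\eta'),$$
with $\eta\in JE$ and $\eta'\in JE'$ homogeneous of degree $3n+2$. Then $\phi(\eta)\in\mfg\cap\mfg'$, so $\phi(\eta)=\sum_j\phi(\ell_j)g'_j$ with $\ell_j\in U_2$. Hence
$$\sum_jg'_j\ell_j\in JE+(h_1,\dots,h_4)U.$$
At a point $\q\in Z_j$, the form $g'_j$ is a unit, while the other $g'_i$ and all the $h_i$ lie in $\q^r$. So $\ell_j$ vanishes in $L_\q/\q^rL_\q$, and \eqref{eq:inj} gives $\ell_j\in JE$. Thus $\phi(\eta)$ is the image of an element of $(JE\otimes U')_2$. Symmetrically, $\phi'(\eta')$ is the image of an element of $(U\otimes JE')_2$. By \eqref{eq:bij} we conclude that $\delta\otimes\delta'\in JE\otimes U'+U\otimes JE'$, contradicting Lemma \ref{lem:modules}(1).
\end{proof}

In this example $\Tor_i^R(R/I,R/J)=0$ for $i\geq 3$, so Corollary \ref{cor:tor} is sharp as well. Putting our results together gives the following.

\begin{cor}\label{cor:classification}
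Let $R=k[x_1,\dots,x_d]$ with $d\geq 4$, and let $a\geq b\geq 1$. If $d\geq 5$, assume that $(a,b)\neq(3,3)$. The following are equivalent:
\begin{enumerate}
\item $IJ$ is Golod for all proper homogeneous ideals with $\pd R/I\leq a$ and $\pd R/J\leq b$;
\item $b=1$ or $a\leq 3$.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary \ref{cor:tor} and Theorems \ref{thm:four} and \ref{thm:threetwo} show that (2) implies (1). If $b\geq 2$ and $a\geq 4$, extend the ideals of Theorem \ref{thm:example} to $R$. This changes neither the projective dimensions nor the Koszul homology algebra, so (1) fails.
\end{proof}

Two steps of our argument do not extend to the excluded case. The proof of Proposition \ref{prop:squares} needs $F^S_5=0$ in order to make $\lambda$ a chain map, and the proof of Proposition \ref{prop:dichotomy}(1) does not apply to classes of degree $3$. We therefore ask:

\begin{question}
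Let $R$ be a regular local ring and let $I$ and $J$ be ideals with $\pd R/I=\pd R/J=3$ and $\pd R/IJ\geq 5$. Must $IJ$ define a Golod ring?
\end{question}

\end{document}
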